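\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cx}{\leq_{\mathrm{cx}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dom}{dom}

\title{Dimension-free robustness of Fermat--Weber problems\\ with an extended facility}
\author{Claude}
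\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Euclidean Fermat--Weber point has the best possible breakdown point, but its error under corruption grows with the dimension.
We show that no other distance avoids this: at the standard normal law and a fixed contamination level, the least maximum bias among all gauges and all convex M-estimators has order $\sqrt{d/\log d}$.
We then remove the dimension without giving up convexity.
Move the sample, with least total Euclidean displacement, to a cloud of covariance at most $r^2I$, where $r$ is six times the largest standard deviation of the clean data.
The barycenter of this cloud has the minimax error $O\big(r\sqrt{\tau/(1-2\tau)}\big)$ at every corruption level $\tau<1/2$, and it is given by one semidefinite program that does not involve $\tau$.
For an arbitrary gauge, a constraint in the convex order gives a dimension-free bias up to the breakdown point.
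\end{abstract}

\section{Introduction}\label{sec:intro}

A location estimator can be trusted on unreliable data only if a small share of bad observations has a small effect on it.
The breakdown point records the share that is needed to make this effect unbounded.
By that measure the Fermat--Weber point, which minimizes the sum of the distances to the data, is as good as one can hope.
Lopuha\"a and Rousseeuw~\cite{LR} proved that its Euclidean version has breakdown point $1/2$.
Com\u{a}neci and Plastria~\cite{CP} obtained the value $1/(1+\sigma)$ for any gauge of skewness $\sigma$.

As stressed in~\cite{CP}, one also wants to know how large the error is.
The bound given there, like Minsker's bound for norms~\cite{Minsker}, is proportional to the radius of the clean sample.
For standard normal data in $\RR^d$ this radius is about $\sqrt d$, although the standard deviation is $1$ in every direction.
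The loss is real: a fraction $\tau$ of outliers can displace the Euclidean Fermat--Weber point by a multiple of $\tau\sqrt d$~\cite{LRV}.
Prasad, Balakrishnan and Ravikumar~\cite{PBR} found a similar growth for convex M-estimators in the limit $\tau\to0$.

Tractable estimators that avoid this loss have been known since~\cite{DKKLMS,LRV}, but they do not minimize a convex loss of the residuals.
Some remove or reweight observations in rounds~\cite{DK,SCV,DLV}.
Some seek stationary points of a non-convex function of the weights~\cite{CDGS,ZJS,ORT}.
Others lift a non-convex polynomial system to the sum-of-squares hierarchy~\cite{HL,KSS}.
The objectives of Depersin and Lecu\'e~\cite{DLconvex} are convex in the parameter, but they are built from directional medians, which are not convex in the data.
Convex programs of group lasso type were studied in~\cite{BD,CD}, with error bounds in which the contamination term still grows with $d$.

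The behaviour near the breakdown point has been especially hard to control.
For clean data of covariance at most $s^2I$, the minimax error has order $s\sqrt{\tau/(1-2\tau)}$.
Zhu, Jiao and Steinhardt~\cite{ZJS} reached $s\sqrt\tau/(1-2\tau)$ by filtering and asked for an efficient estimator of the optimal order.
Chen, Sridharan and Steurer~\cite{CSS} gave one, using a sum-of-squares relaxation that takes $\tau$ as an input.

We show that the Fermat--Weber problem itself attains the optimal order, once the facility is allowed to be a cloud of points with bounded spread.
The rates are minimax, so they cannot be improved; what is new is the estimator that attains them.
To our knowledge, no convex loss of the residuals was known to have a dimension-free error.

\subsection{Fermat--Weber problems with an extended facility}

A \emph{sample} is an integrable random vector $A$ in $\RR^d$.
The main case is a weighted set $a_1,\dots,a_n$ with weights $w_i$ of sum one, for which $\E h(A)=\sum_iw_ih(a_i)$.
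We write $\E[h;S]$ for $\E[h\mathbf 1_S]$.
The Euclidean norm and the operator norm are denoted by $\|\cdot\|$, and the Frobenius norm by $\|\cdot\|_F$.

Given a radius $r>0$, our basic problem is
\begin{equation}\label{eq:cov}
 \text{minimize}_{Y}\quad \E\|Y-A\|\qquad\text{subject to}\quad \Cov Y\preceq r^2I,
\end{equation}
where $Y$ is a random vector on the same probability space as $A$.
For a weighted set, we choose points $y_i$ with barycenter $\bar y$ so as to minimize $\sum_iw_i\|y_i-a_i\|$ subject to $\sum_iw_i(y_i-\bar y)(y_i-\bar y)^\top\preceq r^2I$.
This is a semidefinite program with $O(nd)$ variables.
For $r=0$ it would be the Euclidean Fermat--Weber problem, and for $r^2\geq\|\Cov A\|$ it leaves the sample in place.

For a gauge $\gamma$ and a centered law $\nu$ we also consider
\begin{equation}\label{eq:cx}
 \text{minimize}_{Y}\quad \E\gamma(Y-A)\qquad\text{subject to}\quad Y-\E Y\cx\nu .
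\end{equation}
Here $V\cx\nu$ means that $\E h(V)\leq\int h\,d\nu$ for every convex function $h$.
When $\nu$ is the point mass at the origin, this is the problem studied in~\cite{CP}.

\begin{definition}
An optimal solution $Y$ of \eqref{eq:cov} or \eqref{eq:cx} is an \emph{optimal facility}.
Its barycenter $\E Y$ is an \emph{extended Fermat--Weber point} of $A$.
\end{definition}

In both problems the centered feasible vectors form a convex, closed and uniformly integrable subset $\mathcal B$ of $L^1$.
This set is weakly compact, so optimal facilities exist.
The extended Fermat--Weber points are the points $m$ that minimize the distance from $A-m$ to $\mathcal B$, which is a convex function of the residuals $A-m$.

Replacing $Y$ by $\E[Y\mid A]$ preserves feasibility and the barycenter, and does not increase the cost.
Hence the extended Fermat--Weber points depend only on the law of $A$, and an optimal facility remains optimal when the probability space is enlarged.

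These problems combine several older ideas.
Facilities that are not points are a classical topic in location theory~\cite{DMS}.
Projecting the data onto a class of well-behaved laws is the minimum distance method~\cite{DonohoLiu}.
Charikar, Steinhardt and Valiant~\cite{CSV} gave each observation its own parameter and coupled these by a semidefinite constraint, inside an outlier removal loop.
The value of \eqref{eq:cx} is a weak transport cost in the sense of~\cite{GRST}, minimized over translations.

\subsection{Corruptions and bias}

We call $A$ a \emph{$\tau$-corruption} of a sample $X$ if $A=X$ on an event $D$ of probability at least $1-\tau$.
The complement of $D$ is denoted by $C$.
For weighted sets, this amounts to replacing a part of total weight at most $\tau$.
The \emph{breakdown point} of an estimator is the supremum of those $\tau$ such that, for each weighted set $X$, the estimates of all its $\tau$-corruptions form a bounded set.

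To compare the sizes of errors we use the standard normal vector $N$ in $\RR^d$.

\begin{definition}
A \emph{loss} is a convex function $\rho:\RR^d\to\RR$ that tends to infinity at infinity and satisfies $\E\rho(m-N)<\infty$ for all $m$.
Its \emph{contamination locus} $\CL_\rho(\tau)$ is the set of all minimizers of
\[m\mapsto(1-\tau)\,\E\rho(m-N)+\tau\,\E\rho(m-W),\]
where $W$ ranges over all weighted sets.
Its \emph{maximum bias} is $\beta_\rho(\tau):=\sup\{\|m\|:m\in\CL_\rho(\tau)\}$.
\end{definition}

Every gauge is a loss, and so is Huber's function.

\subsection{Outline}

In section~\ref{sec:gauge} we check that extending the facility does not change the breakdown point, and we derive the optimality conditions of \eqref{eq:cov}.
Section~\ref{sec:lower} determines what a point facility can achieve.
For fixed $\tau$, the infimum of $\beta_\rho(\tau)$ over all losses has order $\sqrt{d/\log d}$, and the maximum norm attains this order (Corollary~\ref{cor:order}).

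Our main result is Corollary~\ref{cor:main}.
If the clean part of the sample has mean $\mu$ and covariance at most $(r/6)^2I$, then every extended Fermat--Weber point $m$ for \eqref{eq:cov} satisfies
\[\|m-\mu\|\leq 330\,r\sqrt{\frac{\tau}{1-2\tau}}\qquad\text{for all }\tau<\frac12 .\]
The proof has two parts.
Section~\ref{sec:upper} gives the correct growth near the breakdown point.
Section~\ref{sec:small} treats small $\tau$, where an optimal facility moves only a fraction $2\tau$ of the sample and the constant improves to $2.2$.
That section also shows that \eqref{eq:cov} succeeds under the stability condition used to analyze filters.
The consequences for normal and heavy-tailed random samples are drawn in Appendix~\ref{app:random}, and Appendix~\ref{app:approx} deals with approximate solutions.

In section~\ref{sec:general} we prove a dimension-free bound for \eqref{eq:cx}, valid for every gauge and every $\tau<1/(1+\sigma)$.
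We close with the questions that remain open.
Throughout, $c,c',c_0$ denote positive absolute constants.

\section{Gauges and extended facilities}\label{sec:gauge}

A \emph{gauge} is a sublinear function $\gamma:\RR^d\to\RR$ that is positive away from the origin.
Its \emph{skewness} is $\sigma:=\max_{x\neq0}\gamma(x)/\gamma(-x)$.
The following statement extends the breakdown theorem of~\cite{CP}, and its proof uses the same ideas.

\begin{proposition}\label{prop:breakdown}
The extended Fermat--Weber point has breakdown point $1/(1+\sigma)$ for \eqref{eq:cx}, and $1/2$ for \eqref{eq:cov}.
\end{proposition}

\begin{proof}
Put $f(m):=\E\gamma(m-A)$, with $\gamma=\|\cdot\|$ in the case of \eqref{eq:cov}.
Let $b<\infty$ be the supremum of $\E\gamma(\E Y-Y)$ over all feasible $Y$.
Constant facilities are feasible, so the triangle inequality gives $f(m)\leq\min f+b$ for every extended Fermat--Weber point $m$.

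Let $A$ be a $\tau$-corruption of $X$.
The difference $\gamma(m-A)-\gamma(-A)$ is at least $\gamma(m)-\gamma(X)-\gamma(-X)$ on $D$, and at least $-\sigma\gamma(m)$ on $C$.
Thus
\[(1-(1+\sigma)\tau)\,\gamma(m)\leq b+\E\gamma(X)+\E\gamma(-X),\]
which bounds $m$ when $\tau<1/(1+\sigma)$.

Now let $\tau>1/(1+\sigma)$ and choose $v$ with $\gamma(v)=\sigma\gamma(-v)=1$.
Corrupt $X=0$ by moving weight $\tau$ to $-Lv$.
Then $f(-Lv)=(1-\tau)L/\sigma$ and $f(m)\geq\tau(L-\gamma(-m))$.
Hence $\tau\gamma(-m)\geq(\tau-(1-\tau)/\sigma)L-b$, which tends to infinity with $L$.
\end{proof}

To study \eqref{eq:cov} it is convenient to fix a center first.
We say that $Y$ is \emph{feasible at $m$} if $\E(Y-m)(Y-m)^\top\preceq r^2I$, and we set
\[f_r(m):=\min\{\E\|Y-A\|:Y\text{ is feasible at }m\}.\]
The minimum exists by weak compactness in $L^2$, and $f_r$ is finite and convex.
A vector $Y$ that is feasible at some point is also feasible at $\E Y$.
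Therefore the value of \eqref{eq:cov} is $\min f_r$, and an optimal facility $Y$ attains $f_r(\E Y)$.

\begin{lemma}\label{lem:kkt}
Let $Y$ attain $f_r(m)$ and put $t:=\|A-Y\|$.
There is a symmetric matrix $M\succeq0$ such that $G:=M(Y-m)$ has the following properties.
\begin{description}
\item[(a)] Almost surely $A=Y+tG$ and $\|G\|\leq1$, with $\|G\|=1$ whenever $t>0$.
\item[(b)] $\E GG^\top=r^2M^2$. In particular, $r^2\|M\|_F^2=\E\|G\|^2\leq1$.
\item[(c)] If $Y'$ is feasible at $m'$, then
\[\E\|Y'-A\|\geq f_r(m)-\ip{\E G}{m'-m}+\E\big[(1-\|G\|)\,\|Y'-A\|\big].\]
\end{description}
\end{lemma}

\begin{proof}
The map $Q(Y):=\E(Y-m)(Y-m)^\top$ is convex on $L^2$ for the semidefinite order, and $Q(m)=0\prec r^2I$.
The Lagrange multiplier theorem \cite[\S8.3]{Luenberger} gives $M\succeq0$ such that $Y$ minimizes $\E\|Y-A\|+\frac12\tr(MQ(Y))$ over $L^2$ and $\tr\big(M(r^2I-Q(Y))\big)=0$.
Both factors in this trace are positive semidefinite.
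So $MQ(Y)=r^2M$, which gives (b).

We may replace $Y$ by any rational vector on any event.
Hence, almost surely, $Y$ minimizes $y\mapsto\|y-A\|+\frac12\ip{y-m}{M(y-m)}$.
This says that $G$ is a subgradient of the norm at $A-Y$, which is (a).

For (c), the positivity of $M$ gives
\[\E\ip{G}{Y'-m'}\leq\tfrac12\E\ip{Y-m}{M(Y-m)}+\tfrac12\E\ip{Y'-m'}{M(Y'-m')}\leq r^2\tr M=\E\ip{G}{Y-m}.\]
Consequently,
\[\E\big[\|G\|\,\|A-Y'\|\big]\geq\E\ip{G}{A-Y}+\E\ip{G}{Y-Y'}\geq f_r(m)+\ip{\E G}{m-m'}.\qedhere\]
\end{proof}

One may think of $G$ as the force with which an observation pulls on the facility.
If $m=\E Y$, then $\E G=0$, as in the classical equilibrium of unit vectors at a Fermat--Weber point.
By (a),
\begin{equation}\label{eq:resolvent}
 A-m=(I+tM)(Y-m)\quad\text{and}\quad G=H_t(A-m),\qquad\text{where }H_t:=M(I+tM)^{-1}.
\end{equation}
Diagonalizing $M$, we see that for every $z\in\RR^d$
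\begin{equation}\label{eq:H}
 \|H_tz\|\leq\|Mz\|\qquad\text{and}\qquad t\|H_tz\|\leq\|z\|.
\end{equation}

\section{The lower bound for point facilities}\label{sec:lower}

Fix a loss $\rho$ and $\tau\in(0,1/2)$, and put $\tau':=\tau/(1-\tau)$.
The function $F(m):=\E\rho(m-N)=\E\rho(m+N)$ is smooth and convex.
Let $K$ be the closure of $\dom\rho^*$, where $\rho^*$ is the convex conjugate.
It is a convex set that contains all subgradients of $\rho$.

We will show that $\nabla F$ maps a part of the contamination locus onto a scaled copy of $K$, and that its Jacobian is small everywhere.
The locus must then have a large volume.

\begin{lemma}\label{lem:onto}
Suppose that $\CL_\rho(\tau)$ is bounded, and let $U:=(\nabla F)^{-1}(-\tau'\inte K)$.
Then $K$ is a convex body, $U\subset\CL_\rho(\tau)$, and $\nabla F(U)=-\tau'\inte K$.
\end{lemma}

\begin{proof}
For a finite convex function $h$, the set of minimizers of $h-\ip{q}{\cdot}$ is non-empty and bounded exactly when $q\in\inte\dom h^*$ \cite[Theorems 23.4 and 23.5]{Rockafellar}.
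In particular $0\in\inte K$, and every $p\in\inte K$ is a subgradient of $\rho$ at some point $x_p$.
If $\nabla F(m)=-\tau'p$, then $m$ is optimal when all outliers are placed at $m-x_p$.
Hence $U\subset\CL_\rho(\tau)$.

Fix $p\in\inte K$.
Let $\Lambda$ be the set of those $\lambda\in[0,1]$ for which $F+\lambda\tau'\ip{p}{\cdot}$ has a minimizer.
All these minimizers lie in the bounded set $U$, so $\Lambda$ is closed.
By the criterion above, $\Lambda$ is also open in $[0,1]$.
It contains $0$ because $F\geq\rho$.
Thus $1\in\Lambda$, that is, $-\tau'p\in\nabla F(U)$.
Finally, $K$ is bounded because $\nabla F$ is bounded on $U$.
\end{proof}

For a convex body $K$, let $M^*(K)$ be the average of its support function $h_K$ over the unit sphere.
Let $\vr(K)$ be the radius of the Euclidean ball with the same volume as $K$, and put
\[\ell_d:=\sup_K\ \inf_{\det T=1}\frac{M^*(TK)}{\vr(K)}.\]
The classical reverse Urysohn inequality of Figiel, Tomczak-Jaegermann and Pisier states that $\ell_d\leq c\log(ed)$; see \cite[Chapter~6]{AGM}.
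Paouris and Pathak~\cite{PP} recently obtained the sharp order
\begin{equation}\label{eq:urysohn}
 \ell_d\leq c\sqrt{\log(ed)}.
\end{equation}

\begin{lemma}\label{lem:jacobian}
If $K$ is a convex body, then $(\det\nabla^2F(m))^{1/d}\leq\ell_d\vr(K)/\sqrt d$ for every $m$.
\end{lemma}

\begin{proof}
The function $\rho$ is Lipschitz, and Gaussian integration by parts gives $\nabla^2F(m)=\E\,\nabla\rho(m+N)N^\top$.
Let $T$ be positive definite with $\det T=1$.
By the inequality between the arithmetic and geometric means,
\[d\,(\det\nabla^2F(m))^{1/d}\leq\tr(T\nabla^2F(m))=\E\ip{T\nabla\rho(m+N)}{N}\leq\E h_{TK}(N)\leq\sqrt d\,M^*(TK).\]
Since $M^*$ is invariant under rotations, positive definite matrices suffice in the definition of $\ell_d$.
\end{proof}

\begin{theorem}\label{th:lower}
Every loss satisfies $\beta_\rho(\tau)\geq\tau'\sqrt d/\ell_d$.
\end{theorem}

\begin{proof}
We may assume that $\CL_\rho(\tau)$ is bounded.
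The two lemmas and the area formula give
\[(\tau')^d\vol K\leq\int_U\det\nabla^2F\leq\vol U\cdot\big(\ell_d\vr(K)/\sqrt d\big)^d.\]
So $U$ has at least the volume of a ball of radius $\tau'\sqrt d/\ell_d$, and it lies in no smaller ball.
\end{proof}

The logarithm in \eqref{eq:urysohn} corresponds to an actual gain over the Euclidean norm.

\begin{proposition}\label{prop:max}
The maximum norm $\rho=\|\cdot\|_\infty$ satisfies $\beta_\rho(\tau)\leq c_\tau\sqrt{d/\log(ed)}$, where $c_\tau$ depends only on $\tau$.
\end{proposition}

\begin{proof}
Let $m\in\CL_\rho(\tau)$, so that $\|\nabla F(m)\|_1\leq\tau'$.
By symmetry we assume that all $m_j\geq0$.
Put $V:=m+N$ and let $J$ be the index that maximizes $|V_j|$.
The coordinates of $\nabla F(m)$ add up to $1-2\PP(V_J<0)$.
With $\varepsilon:=(1-\tau')/5$, this gives $\PP(V_J<0)\geq5\varepsilon/2$.

Let $\Psi(x):=\PP(N_1>x)$ and choose $x>0$ with $\Psi(x)=\varepsilon/d$.
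As $\varepsilon\leq1/5$, we have $x^2\geq c\log(ed)$.
If $V_J<0$, then either $\min_jV_j\leq-x$ or $\max_jV_j<x$.
The first event has probability at most $\varepsilon$, so
\begin{equation}\label{eq:product}
 \prod_{j}\big(1-\Psi(x-m_j)\big)=\PP\big(\max_jV_j<x\big)>\varepsilon.
\end{equation}
In particular $m_j\leq2x$ for all $j$, since otherwise one factor would be at most $\Psi(x)\leq\varepsilon$.

Mills' inequality $-(\log\Psi)'(y)\geq\max(y,0)$ yields
\[\log\frac{\Psi(x-m_j)}{\Psi(x)}\geq\int_{x-m_j/2}^xy\,dy\geq\frac{m_jx}{4}.\]
Using $e^y\geq y^2/2$ for $y\geq0$ and \eqref{eq:product}, we conclude that
\[\log\frac1\varepsilon\geq\sum_j\Psi(x-m_j)\geq\frac{\varepsilon x^2\|m\|^2}{32\,d}.\qedhere\]
\end{proof}

Combining Theorem~\ref{th:lower}, \eqref{eq:urysohn} and Proposition~\ref{prop:max}, we get the following.

\begin{corollary}\label{cor:order}
For every $\tau\in(0,1/2)$ and every $d$,
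\[c\,\tau\sqrt{\frac{d}{\log(ed)}}\ \leq\ \inf_\rho\beta_\rho(\tau)\ \leq\ c_\tau\sqrt{\frac d{\log(ed)}},\]
whether the infimum is taken over all gauges or over all losses.
\end{corollary}

\section{The upper bound up to the breakdown point}\label{sec:upper}

We return to \eqref{eq:cov}.
In this section we assume that there are an event $D$ and a point $\mu$ with
\begin{equation}\label{eq:hyp}
 \PP(D)\geq1-\tau>\tfrac12,\qquad \E\big[(A-\mu)(A-\mu)^\top;D\big]\preceq s^2I,\qquad r\geq6s.
\end{equation}
Nothing is assumed about $A$ outside $D$, and $\mu$ need not be a mean.

Fix a center $m\neq\mu$, and let $Y,t,M,G$ be as in Lemma~\ref{lem:kkt}.
After a translation we have $m=0$.
We write
\[R:=\|\mu-m\|,\qquad e:=(\mu-m)/R,\qquad Z:=A-\mu,\qquad \Pi:=I-ee^\top,\qquad \omega^2:=\E\|\Pi G\|^2.\]

We want to show that the total force points towards $\mu$ when $R$ is large compared with $r$.
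For a point facility this fails until $R$ is about $s\sqrt d$, because the clean observations pull almost orthogonally to $e$.
The next two lemmas show that an extended facility absorbs this sideways pull.

\begin{lemma}\label{lem:part1}
We have $\|(I+2RM)^{-1}\mu\|\leq3r$.
\end{lemma}

\begin{proof}
Let $D_1:=D\cap\{\|MZ\|\leq1/2\}$.
By Lemma~\ref{lem:kkt}(b), $\E[\|MZ\|^2;D]\leq s^2\|M\|_F^2\leq1/36$.
Markov's inequality gives $\PP(D_1)\geq1/2-1/9=7/18$.
On $D_1$ we have $t\leq2R$.
Indeed, if $t>0$, then \eqref{eq:resolvent} and \eqref{eq:H} give
\[1=\|G\|\leq\|H_t\mu\|+\|H_tZ\|\leq R/t+1/2.\]

Let $p$ be a unit vector and $q:=(I+2RM)^{-1}p$, so that $\|q\|\leq1$.
From \eqref{eq:resolvent} we get
\[\ip{\mu}{q}=\ip{Y}{q+tMq}-\ip{Z}{q}.\]
On $D_1$, the vector $q+tMq$ lies on the segment between $q$ and $q+2RMq=p$.
Hence
\[|\ip{\mu}{q}|\leq\big(\ip{Y}{q}^2+\ip{Y}{p}^2\big)^{1/2}+|\ip{Z}{q}|\qquad\text{on }D_1.\]
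Taking $L^2$ norms over $D_1$, we find $\sqrt{7/18}\,|\ip{\mu}{q}|\leq\sqrt2\,r+s$, so $|\ip{\mu}{q}|\leq3r$.
Since $\ip{\mu}{q}=\ip{(I+2RM)^{-1}\mu}{p}$ and $p$ was arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:part2}
There is an event $D_2$ with $\PP(D_2)\geq1-\tau-6r^2/R^2$ on which $\|G\|=1$ and $\ip{G}{e}>0$, and which satisfies
\[\E\big[\|\Pi G\|^2;D_2\big]^{1/2}\leq\frac{25\,r}{R}+\frac\omega6 .\]
\end{lemma}

\begin{proof}
Let $D_2:=D\cap\{|\ip{Z-Y}{e}|\leq R/2\}$.
Markov's inequality gives
\[\PP(D\setminus D_2)\leq4(r+s)^2/R^2\leq6r^2/R^2.\]
On $D_2$ we have $t\ip{G}{e}=\ip{A-Y}{e}=R+\ip{Z-Y}{e}\geq R/2$.
Therefore $t\geq R/2$, $\|G\|=1$ and $\ip{G}{e}>0$ on this event.

We estimate the two terms of $\Pi G=\Pi H_t\mu+\Pi H_tZ$ on $D_2$.
For the first, note that $tH_t\mu=\mu-(I+tM)^{-1}\mu$ and $\Pi\mu=0$.
Every eigenvalue $\lambda$ of $M$ satisfies $1+2R\lambda\leq4(1+t\lambda)$.
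So Lemma~\ref{lem:part1} gives
\begin{equation}\label{eq:first}
 \|\Pi H_t\mu\|\leq\frac1t\|(I+tM)^{-1}\mu\|\leq\frac2R\cdot4\cdot3r=\frac{24\,r}{R}.
\end{equation}

For the second, let $v$ be a unit eigenvector for the largest eigenvalue $\lambda_1$ of $M$, and put $M_1:=M-\lambda_1vv^\top$.
We apply the second bound of \eqref{eq:H} to the component of $Z$ along $v$, and the first bound to the remaining component.
This gives
\begin{equation}\label{eq:second}
 \|H_tZ\|\leq\frac2R\,|\ip{v}{Z}|+\|M_1Z\|.
\end{equation}
By Lemma~\ref{lem:kkt}(b),
\[\omega^2=r^2\|\Pi M\|_F^2=r^2\big(\|M\|_F^2-\|Me\|^2\big)\geq r^2\big(\|M\|_F^2-\lambda_1^2\big)=r^2\|M_1\|_F^2.\]
The $L^2$ norm of the right side of \eqref{eq:second} over $D_2$ is thus at most $2s/R+s\|M_1\|_F\leq r/R+\omega/6$.
Adding \eqref{eq:first} completes the proof.
\end{proof}

\begin{theorem}\label{th:upper}
Assume \eqref{eq:hyp}. At every center $m\neq\mu$,
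\begin{equation}\label{eq:force}
 \ip{\E G}{e}\geq1-2\tau-\Big(\frac{33\,r}{R}\Big)^2.
\end{equation}
Consequently, every extended Fermat--Weber point $m$ for \eqref{eq:cov} satisfies
\[\|m-\mu\|\leq\frac{33\,r}{\sqrt{1-2\tau}}.\]
\end{theorem}

\begin{proof}
Put $h:=\|\Pi G\|^2$, so that $\ip{G}{e}^2+h=\|G\|^2\leq1$.
Everywhere we have $\ip{G}{e}\geq-\sqrt{1-h}\geq-1+h/2$.
On $D_2$ we have $\ip{G}{e}=\sqrt{1-h}\geq1-h$.
Therefore
\[\ip{\E G}{e}\geq2\PP(D_2)-1+\frac{\omega^2}{2}-\frac32\,\E[h;D_2].\]
By Lemma~\ref{lem:part2} and the inequality $(x+y)^2\leq\frac{12}{11}x^2+12y^2$,
\[\frac32\,\E[h;D_2]\leq1023\,\frac{r^2}{R^2}+\frac{\omega^2}2.\]
The terms in $\omega$ cancel, and \eqref{eq:force} follows from $12+1023\leq33^2$.

For the last statement, let $Y$ be an optimal facility and $m=\E Y\neq\mu$.
Then $Y$ attains $f_r(m)$ and $\E G=0$, so the right side of \eqref{eq:force} cannot be positive.
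\end{proof}

The cancellation of $\omega$ has a simple meaning.
The outliers can make the clean observations pull sideways only by pulling sideways themselves, and they lose at least as much force along $e$ as they take away.

\section{Small corruptions and outlier detection}\label{sec:small}

For small $\tau$ we prove that an optimal facility leaves most observations exactly where they are.
We work under the stability condition of Diakonikolas and Kane~\cite{DK}, written here for weighted samples and without renormalization.

\begin{definition}\label{def:stable}
Let $\tau,\delta>0$ and $\lambda\geq0$.
A sample $X$ is \emph{$(\tau,\delta)$-stable} with respect to $(\mu,\lambda)$ if every random variable $\theta\in[0,1]$ with $\E\theta\leq2\tau$ satisfies
\[\|\E(1-\theta)(X-\mu)\|\leq\delta\qquad\text{and}\qquad\big\|\E(1-\theta)(X-\mu)(X-\mu)^\top-\lambda I\big\|\leq\delta^2/\tau.\]
\end{definition}

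In the next two lemmas $X$ is such a sample, $A$ is a $\tau$-corruption of $X$, and
\begin{equation}\label{eq:param}
 \tau\leq1/100,\qquad\eta:=\delta^2/\tau,\qquad r^2=\lambda+14\eta.
\end{equation}

\begin{lemma}\label{lem:few}
Let $\|m-\mu\|\leq\sqrt\eta$, and let $G$ be as in Lemma~\ref{lem:kkt}.
Then the event $S:=C\cup\{\|G\|>1/2\}$ has probability at most $2\tau$.
\end{lemma}

\begin{proof}
Stability with $\theta=0$ gives
\[\E(X-m)(X-m)^\top\preceq(\lambda+\eta+2\delta\sqrt\eta+\eta)I\preceq(\lambda+4\eta)I.\]
We have $\|G\|\leq1$ on $C$.
By \eqref{eq:resolvent} and \eqref{eq:H}, we have $\|G\|\leq\|M(X-m)\|$ on $D$.
So Lemma~\ref{lem:kkt}(b) yields
\[r^2\|M\|_F^2=\E\|G\|^2\leq\tau+(\lambda+4\eta)\|M\|_F^2,\]
that is, $\|M\|_F^2\leq\tau/(10\eta)$.

It remains to show that $B:=\{\|M(X-m)\|>1/2\}$ has probability at most $\tau$.
Suppose that it does not, and put $\theta:=\tau\mathbf 1_B/\PP(B)$.
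Comparing the stability conditions for $\theta$ and for $0$, we get $\E\,\theta(X-\mu)(X-\mu)^\top\preceq2\eta I$.
Hence
\[\E\,\theta(X-m)(X-m)^\top\preceq\big(\sqrt{2\eta}+\sqrt{\tau\eta}\big)^2I\preceq2.3\,\eta I.\]
This leads to $\tau/4\leq\E\,\theta\|M(X-m)\|^2\leq2.3\,\eta\|M\|_F^2\leq0.23\,\tau$, a contradiction.
\end{proof}

The second lemma is the usual way of using stability~\cite{DK,SCV}.

\begin{lemma}\label{lem:bary}
If $\Cov Y\preceq(r^2+\eta)I$ and $Y=X$ outside an event $S$ with $\PP(S)\leq2\tau$, then $\|\E Y-\mu\|\leq8\delta$.
\end{lemma}

\begin{proof}
Write $\E Y-\mu=\Delta v$ with $\Delta\geq0$ and $\|v\|=1$.
Stability with $\theta=\mathbf 1_S$ gives
\[\E\big[\ip{Y-\mu}{v}^2;S\big]\leq r^2+\eta+\Delta^2-(\lambda-\eta)=16\eta+\Delta^2.\]
We split $\Delta=\E\ip{Y-\mu}{v}$ over $S$ and its complement.
The Cauchy--Schwarz inequality then gives
\[\Delta\leq\delta+\sqrt{2\tau}\,(4\sqrt\eta+\Delta)\leq(1+4\sqrt2)\,\delta+\tfrac{\sqrt2}{10}\,\Delta,\]
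and so $\Delta\leq8\delta$.
\end{proof}

\begin{theorem}\label{th:stable}
Let $X$ be $(\tau,\delta)$-stable with respect to $(\mu,\lambda)$, let $A$ be a $\tau$-corruption of $X$, and assume \eqref{eq:param}.
Then every optimal facility $Y$ for \eqref{eq:cov} satisfies
\[\PP(Y=A=X)\geq1-2\tau\qquad\text{and}\qquad\|\E Y-\mu\|\leq8\delta.\]
\end{theorem}

\begin{proof}
Let $m_0$ minimize $f_r$ on the closed ball of radius $\sqrt\eta\geq10\delta$ around $\mu$, and let $Y_0$ attain $f_r(m_0)$.
By Lemmas~\ref{lem:few} and~\ref{lem:kkt}(a), we have $Y_0=A=X$ outside an event of probability at most $2\tau$.
By Lemma~\ref{lem:bary}, the point $m_1:=\E Y_0$ lies in the interior of the ball.
Since $Y_0$ is feasible at $m_1$, we have $f_r(m_1)\leq f_r(m_0)$.
So $m_1$ is a local, hence global, minimizer of the convex function $f_r$, and $Y_0$ attains $f_r(m_1)$.

We now apply Lemmas~\ref{lem:kkt} and~\ref{lem:few} to $Y_0$ at the center $m_1$, where $\E G=0$.
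Let $S$ be the resulting event.
By Lemma~\ref{lem:kkt}(c), every feasible solution $Y$ of \eqref{eq:cov} satisfies
\begin{equation}\label{eq:sharp}
 \E\big[\|Y-A\|;S^c\big]\leq2\big(\E\|Y-A\|-\min f_r\big).
\end{equation}
If $Y$ is optimal, then $Y=A=X$ on $S^c$, and Lemma~\ref{lem:bary} applies.
\end{proof}

Together, Theorems~\ref{th:upper} and~\ref{th:stable} give our main result.

\begin{corollary}\label{cor:main}
Assume \eqref{eq:hyp} with $\mu=\E[A\mid D]$.
Then every extended Fermat--Weber point $m$ for \eqref{eq:cov} satisfies
\[\|m-\mu\|\leq330\,r\sqrt{\frac{\tau}{1-2\tau}}.\]
If $\tau\leq1/100$, then $\|m-\mu\|\leq2.2\,r\sqrt\tau$, and every optimal facility satisfies $\PP(Y\neq A)\leq2\tau$.
\end{corollary}

\begin{proof}
For $\tau\geq1/100$ the first bound follows from Theorem~\ref{th:upper}.
Let $0<\tau\leq1/100$; the case $\tau=0$ follows in the limit.
Define $X:=A$ on $D$ and $X:=\mu$ on $C$, and put $\delta^2:=\tau r^2/14$.
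Then $\E X=\mu$ and $\Cov X\preceq s^2I\preceq(\delta^2/\tau)I$.
For $\theta$ as in Definition~\ref{def:stable},
\[\|\E(1-\theta)(X-\mu)\|=\|\E\,\theta(X-\mu)\|\leq\sqrt{2\tau}\,s\leq\delta.\]
So $X$ is $(\tau,\delta)$-stable with respect to $(\mu,0)$.
Theorem~\ref{th:stable} applies, and $8\delta\leq2.2\,r\sqrt\tau$.
\end{proof}

For $r=6s$, no estimator improves on this bound by more than a constant factor.
We recall the standard example.

\begin{example}
Let $A$ take the values $-L,0,L$ with weights $\tau,1-2\tau,\tau$, where $L$ is defined by $\tau(1-2\tau)L^2=(1-\tau)s^2$.
Both $D=\{A\geq0\}$ and $D=\{A\leq0\}$ satisfy \eqref{eq:hyp} around their own means, which are
\[\pm\frac{\tau L}{1-\tau}=\pm s\sqrt{\frac{\tau}{(1-\tau)(1-2\tau)}}.\]
Any estimate misses one of them by at least $s\sqrt{\tau/(1-2\tau)}$.
\end{example}

\begin{remark}
For a weighted set, the sparsity of the displacement lets us choose $r$ when $\tau\leq1/100$ is known but $s>0$ is not.
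Accept a radius if the computed optimal facility moves weight at most $2\tau$.
In that case $Y$ differs from the sample $X$ of the last proof with probability at most $3\tau$.
So $\Delta:=\|\E Y-\mu\|$ satisfies $\Delta\leq\sqrt{3\tau}\,(r+\Delta+s)$, and hence $\Delta\leq3\sqrt\tau\,(r+s)$.

Start from $r^2=\|\Cov A\|$ and halve $r$ until it is rejected.
Every $r\geq6s$ is accepted, so the last accepted radius is below $12s$ and its error is $O(s\sqrt\tau)$.
If no radius is rejected, any limit point of the barycenters satisfies the same bound.
\end{remark}

\section{Dimension-free bias for arbitrary gauges}\label{sec:general}

The last two sections relied on the Euclidean norm.
For a general gauge we use \eqref{eq:cx}, and an exchange argument replaces the optimality conditions.
The relevant quantity measures how far apart two parts of $\nu$ of weight $\tau$ can be.
For laws $\nu_1,\nu_2$, let $W_\gamma(\nu_1,\nu_2)$ be the minimum of $\E\gamma(V_2-V_1)$ over all couplings with $V_i\sim\nu_i$, and put
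\[\Omega_\nu(\tau):=\sup\big\{W_\gamma(\nu_1,\nu_2):\nu_1,\nu_2\text{ are laws with }\nu_1,\nu_2\leq\nu/\tau\big\}.\]

We use Strassen's theorem~\cite{Strassen}: a random vector $U$ satisfies $U\cx\nu$ if and only if $U=\E[V\mid U]$ for some $V\sim\nu$ on an enlarged probability space.

\begin{theorem}\label{th:general}
Let $\gamma$ be a gauge of skewness $\sigma$, let $X-\mu\cx\nu$, and let $A$ be a $\tau$-corruption of $X$ with $0<\tau<1/(1+\sigma)$.
Then every extended Fermat--Weber point $m$ for \eqref{eq:cx} satisfies
\[\gamma(m-\mu)\leq\frac{2\tau\,\Omega_\nu(\tau)}{1-(1+\sigma)\tau}.\]
\end{theorem}

\begin{proof}
Let $Y$ be an optimal facility with barycenter $m$, and write $\Omega:=\Omega_\nu(\tau)$.
After enlarging the probability space and the event $C$, we may assume that $\PP(C)=\tau$.
Let $\mathcal F$ be the $\sigma$-algebra generated by $A$, $X$, $Y$ and $C$.
Drawing from the kernels in Strassen's theorem with independent randomness, we obtain $V,V'\sim\nu$ with
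\[\E[V\mid\mathcal F]=Y-m\qquad\text{and}\qquad\E[V'\mid\mathcal F]=X-\mu.\]

We build a competing facility that leaves every clean observation in place.
The conditional laws of $V$ and $V'$ given $C$ are both at most $\nu/\tau$.
So we can define $V''$ on $C$, with the same conditional law as $V'$, such that $\E[\gamma(V''-V);C]\leq\tau\Omega$.
On $D$ we set $V'':=V'$.
Then $V''\sim\nu$, so $Y':=\mu+\E[V''\mid\mathcal F]$ is feasible.
It satisfies $Y'=X=A$ on $D$, and $Y'-Y=\mu-m+\E[V''-V\mid\mathcal F]$ everywhere.

The optimality of $Y$, the triangle inequality and Jensen's inequality give
\begin{equation}\label{eq:exchange}
\begin{split}
 \E[\gamma(Y-X);D]&\leq\E[\gamma(Y'-A)-\gamma(Y-A);C]\\
 &\leq\E[\gamma(Y'-Y);C]\leq\tau\sigma\gamma(m-\mu)+\tau\Omega.
\end{split}
\end{equation}
On the other hand, $V$ and $V'$ are centered, so
\[(1-\tau)(m-\mu)=\E[Y-X;D]+\E[V-V';C].\]
The last term is $\tau$ times the difference of the means of two laws bounded by $\nu/\tau$.
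Its gauge is therefore at most $\tau\Omega$.
With \eqref{eq:exchange} we obtain $(1-\tau)\gamma(m-\mu)\leq\tau\sigma\gamma(m-\mu)+2\tau\Omega$.
\end{proof}

A centered vector $U$ is \emph{subgaussian} if $\PP(|\ip{U}{v}|>x)\leq2e^{-x^2/2}$ for all unit vectors $v$ and all $x\geq0$.
Van Handel \cite[Theorem~1.1]{vH} proved that every such vector satisfies $U\cx\mathcal N(0,c_0^2I)$ for an absolute constant $c_0$.

\begin{corollary}\label{cor:subgaussian}
Let $\Sigma$ be positive definite, let $\Sigma^{-1/2}(X-\mu)$ be subgaussian, and put $s_\gamma:=\max_{\|x\|=1}\gamma(\Sigma^{1/2}x)$.
Take $\nu=\mathcal N(0,c_0^2\Sigma)$ and $0<\tau<1/(1+\sigma)$.
Then every extended Fermat--Weber point $m$ of a $\tau$-corruption of $X$ satisfies
\[\gamma(m-\mu)\leq\frac{4c_0\,s_\gamma\,\tau\sqrt{2\log(1/\tau)}}{1-(1+\sigma)\tau}.\]
\end{corollary}

\begin{proof}
A law bounded by $\mathcal N(0,I)/\tau$ has relative entropy at most $\log(1/\tau)$ with respect to $\mathcal N(0,I)$.
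By Talagrand's inequality~\cite{Talagrand}, its quadratic Wasserstein distance to $\mathcal N(0,I)$ is at most $\sqrt{2\log(1/\tau)}$.
The triangle inequality and the map $c_0\Sigma^{1/2}$ give $\Omega_\nu(\tau)\leq2c_0s_\gamma\sqrt{2\log(1/\tau)}$.
Now apply Theorem~\ref{th:general}.
\end{proof}

\begin{remark}
For a norm and $\tau\leq1/4$, this bound is optimal among all estimators up to an absolute constant.
Let $x$ attain $s_\gamma$.
Let $X_\pm$ equal $\pm\sqrt{\log(1/\tau)}\,\Sigma^{1/2}x$ with probability $\tau$, and $0$ otherwise.
Both vectors satisfy the hypothesis, and $A=0$ is a $\tau$-corruption of each.
Their means are at distance $2s_\gamma\tau\sqrt{\log(1/\tau)}$.
\end{remark}

\section{Final remarks}\label{sec:final}

The growth of the Fermat--Weber error with the dimension is not a price paid for convexity.
It affects every convex loss that treats the observations one at a time, and it disappears when they share a single convex constraint on their spread.

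Several questions remain open.
Corollary~\ref{cor:order} gives the order in $d$ for fixed $\tau$, but not the joint order as $\tau\to0$ and $d\to\infty$.
We have not optimized the constants in section~\ref{sec:upper}.
Appendix~\ref{app:approx} gives a polynomial running time for \eqref{eq:cov}, and we do not know whether its structure allows a nearly linear one.

Theorem~\ref{th:general} is a statement about bias.
The empirical law of a few points in high dimension is usually not subgaussian with a dimension-free constant, so that theorem does not give the finite-sample guarantees of Appendix~\ref{app:random}.
It would be interesting to know which gauges admit a tractable constraint that does.

\appendix

\section{Random samples}\label{app:random}

Here we apply our deterministic results to independent observations, with equal weights.
The adversary may inspect all observations before replacing some of them.
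The probabilistic arguments are known, and we include them for completeness.
The concentration inequalities that we use can be found in~\cite{Vershynin}.

The first result gives the rate of the filter for normal data~\cite{DKKLMS,DK}.

\begin{corollary}\label{cor:normal}
Let $1/n\leq\tau\leq1/100$ and $0<\alpha<1$.
Suppose that at most $\tau n$ of $n$ independent observations from $\mathcal N(\mu,I)$ are replaced.
Put
\[\xi:=\sqrt{\frac{d+\log(1/\alpha)}{n}},\qquad\delta:=c\big(\tau\sqrt{\log(1/\tau)}+\xi\big),\qquad r^2:=1+14\delta^2/\tau,\]
with $c$ large enough.
With probability at least $1-\alpha$, every extended Fermat--Weber point for \eqref{eq:cov} lies within $8\delta$ of $\mu$.
\end{corollary}

\begin{proof}
Let $X$ be the clean weighted set and $Z:=X-\mu$, so that $\E$ denotes the average over the observations.
With probability at least $1-\alpha/2$ we have $\|\E Z\|\leq c'\xi$ and $\|\E ZZ^\top-I\|\leq c'(\xi+\xi^2)$.

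A standard normal $k\times d$ matrix has norm at most $\sqrt k+\sqrt d+x$, except with probability $e^{-x^2/2}$.
We take a union bound over all sets of $k=\lceil2\tau n\rceil\leq3\tau n$ observations.
Every $\theta$ as in Definition~\ref{def:stable} is bounded by a convex combination of indicators of such sets.
So, with probability at least $1-\alpha/2$, all these $\theta$ satisfy
\[\|\E\,\theta ZZ^\top\|\leq c'\big(\tau\log(1/\tau)+\xi^2\big).\]
We also have $\|\E\,\theta Z\|^2\leq2\tau\|\E\,\theta ZZ^\top\|$ and $\xi\leq\tau+\xi^2/\tau$.
Hence $X$ is $(\tau,\delta)$-stable with respect to $(\mu,1)$, and Theorem~\ref{th:stable} applies.
\end{proof}

Minsker~\cite{Minsker} applied the Fermat--Weber point to block means and obtained an error of order $\sqrt{k\tr\Sigma/n}$ with $k$ blocks.
An extended facility turns this product into a sum.
That is the optimal rate of Lugosi and Mendelson~\cite{LM}, first reached in polynomial time by Hopkins~\cite{Hopkins}.
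Our verification of \eqref{eq:hyp} follows~\cite{LM,DLfast,DKP}.

\begin{corollary}\label{cor:heavy}
Consider $n$ independent observations with mean $\mu$ and covariance $\Sigma\neq0$, divided into $k$ fixed blocks of equal size.
Suppose that at most $k/8$ observations are replaced.
Put
\[s:=128\Big(\sqrt{\tr\Sigma/n}+\sqrt{k\|\Sigma\|/n}\Big),\]
and let $r\geq6s$.
With probability at least $1-e^{-k/2048}$, every extended Fermat--Weber point of the $k$ block means lies within $47r$ of $\mu$.
\end{corollary}

\begin{proof}
Let $\mu+z_1,\dots,\mu+z_k$ be the clean block means, which have covariance $k\Sigma/n$.
Define
\[\Phi(v):=\frac1k\sum_j\min\big(1,|\ip{z_j}{v}|/s\big).\]
By symmetrization and contraction, the expectation of $\sup_{\|v\|\leq1}\Phi(v)$ is at most
\[\big(\sqrt{k\|\Sigma\|/n}+2\sqrt{\tr\Sigma/n}\big)/s\leq1/64.\]
By the bounded differences inequality, the supremum is at most $1/32$ with the stated probability.
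On this event $\Phi(v)\leq(1+\|v\|)/32$ for all $v\in\RR^d$.

Let $W\succeq0$ have trace one, and draw $v$ from $\mathcal N(0,W)$.
The mean of $\Phi(v)$ is at most $1/16$.
Each index with $\ip{z_j}{Wz_j}>s^2$ contributes more than $1/(2k)$ to it, because $\E\min(1,|N_1|)>1/2$.
So there are at most $k/8$ such indices.
Thus for each $W$ there is $\theta\in[0,1]^k$, with average at least $7/8$, such that $\frac1k\sum_j\theta_j\ip{z_j}{Wz_j}\leq s^2$.
By the minimax theorem, one $\theta$ works for all $W$.

Set $\theta_j:=0$ on the corrupted blocks; the average of $\theta$ is still at least $3/4$.
Splitting block mean $j$ into two copies of weights $\theta_j/k$ and $(1-\theta_j)/k$, we obtain \eqref{eq:hyp} with $\tau=1/4$.
Theorem~\ref{th:upper} gives the bound $33\sqrt2\,r\leq47r$.
\end{proof}

\section{Approximate solutions}\label{app:approx}

For $n$ rational points of equal weight and a rational $r^2$, problem \eqref{eq:cov} is strictly feasible, and its solutions lie in a ball whose radius has polynomial bit size.
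The ellipsoid method~\cite{GLS} therefore finds a feasible $Y$ of cost at most $\min f_r+\zeta$ in time polynomial in the input size and $\log(1/\zeta)$.
We check that such a solution is enough.

\begin{proposition}
Under the assumptions of Theorem~\ref{th:upper},
\[\|\E Y-\mu\|\leq\frac{47\,r}{\sqrt{1-2\tau}}+\frac{2\zeta}{1-2\tau}.\]
Under the assumptions of Theorem~\ref{th:stable}, with $X$ and $A$ defined on the same $n$ indices and $\zeta\leq\eta/(6r\sqrt n)$, we have $\|\E Y-\mu\|\leq8\delta+2\zeta$.
\end{proposition}

\begin{proof}
Put $R:=47r/\sqrt{1-2\tau}$ and suppose that $\|\E Y-\mu\|>R$.
Let $m$ be the point of the segment from $\mu$ to $\E Y$ at distance $R$ from $\mu$.
At this center, \eqref{eq:force} gives $\ip{\E G}{e}\geq(1-2\tau)/2$.
Lemma~\ref{lem:kkt}(c) then yields
\[\zeta\geq\E\|Y-A\|-f_r(m)\geq\tfrac12(1-2\tau)\big(\|\E Y-\mu\|-R\big),\]
which is the first claim.

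For the second, let $S$ be the event in \eqref{eq:sharp}.
Define $Y':=Y$ on $S$ and $Y':=A=X$ elsewhere.
Then $\E\|Y-Y'\|\leq2\zeta$, and so $\E\|Y-Y'\|^2\leq4n\zeta^2$.
Hence $\Cov Y'\preceq(r+2\zeta\sqrt n)^2I\preceq(r^2+\eta)I$.
Lemma~\ref{lem:bary} gives $\|\E Y'-\mu\|\leq8\delta$, and the claim follows.
\end{proof}

\end{document}
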